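\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\bw}{\overline w}

\begin{document}

\title{Anomalous growth in the random sequential adsorption of needles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unit segments fall on the plane with uniform positions and directions, and each one is kept if it meets none of those kept before. This process never jams. Tarjus and Viot [\textit{Phys. Rev. Lett.} \textbf{67} (1991) 1875] predicted that the density at time $t$ grows like $t^{\sqrt2-1}$, more slowly than the order $t^{1/2}$ given by a scaling argument. We prove that the growth is indeed anomalous: the density is $O(t^{1/2-\gamma})$ for some $\gamma>0$. The proof shows that faster growth would produce evenly spaced fans of segments at many scales, and that the acceptance rule makes such fans very unlikely. We do not obtain the predicted value of the exponent.
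\end{abstract}

\section{Introduction and main results}

In random sequential adsorption, objects arrive one at a time at random locations. An object is accepted, and then never moves, if it is disjoint from all the objects accepted earlier. Sherwood \cite{Sh} and Ziff and Vigil \cite{ZV} considered the case of \emph{needles}, that is, unit segments of the plane with uniformly random directions. Needles have no area, so their density grows without bound, and the problem is to find the rate of growth.

There is a natural first guess. At density $N$, neighbouring needles should be almost parallel and about $1/N$ apart. A newcomer then needs the right direction up to an error of order $1/N$. This gives $dN/dt\approx 1/N$, or $N\approx t^{1/2}$. The simulations in \cite{Sh,ZV} pointed to smaller exponents, about $1/3$ and $0.38$ respectively. Tarjus and Viot \cite{TV} then argued that the gaps between needles evolve like a fragmentation with two variables, and predicted the exponent $\sqrt2-1$; see also the survey \cite{TTVV}.

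In this paper we prove the qualitative part of that prediction: the density is smaller than $t^{1/2}$ by a power of $t$. We first define the process, and state the results in Section~\ref{sec:results}.

\subsection{Needles, arrivals and the density}

\subsubsection*{Setting and notation}
A needle is a closed segment of length one, specified by its centre $z\in\mathbb R^2$ and its direction $\theta\in[0,\pi)$. We equip the set of needles with the measure $\lambda=\pi^{-1}dz\,d\theta$. The \emph{arrivals} are the points $(m,s)$ of a Poisson process with intensity $\lambda(dm)\,ds$, where $s>0$ is the time. An arrival is \emph{accepted} if its needle meets no needle accepted earlier.

This rule is well defined on the whole plane. The needles that meet a given one have measure $2/\pi$. Starting from a given needle at time $t$, the expected number of chains of $k$ arrivals, each earlier than the previous one and meeting it, is therefore $(2t/\pi)^k/k!$. So the fate of an arrival depends on finitely many others.

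\subsubsection*{Free needles and the density}
Let $\cA_t$ be the set of needles accepted up to time $t$. A segment is \emph{free} at time $t$ if it meets no member of $\cA_t$. The law of the process is invariant under isometries, so the probability $\rho(t)$ that a given needle is free does not depend on the needle. By the Mecke formula, the expected number of centres of needles of $\cA_t$ per unit area is
\[
N(t)=\int_0^t\rho(s)\,ds .
\]

\subsection{Main results and general approach}\label{sec:results}

\begin{theorem}\label{thm:main}
There exist constants $\gamma>0$ and $C<\infty$ such that, for all $t\ge1$,
\[
N(t)\le C\,t^{1/2-\gamma}\qquad\text{and}\qquad \rho(t)\le C\,t^{-1/2-\gamma}.
\]
\end{theorem}

The second bound follows from the first, since $\rho$ is nonincreasing. Along the way we prove a weaker estimate with explicit constants.

\begin{theorem}\label{thm:sqrt}
For all $t\ge0$, we have $\rho(t)\le(1+t/2)^{-1/2}$ and $N(t)\le\sqrt{8t}$.
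\end{theorem}

We are not aware of any published proof of a bound $N(t)=O(t^{a})$ with $a<1$.

\begin{rem}
Theorem~\ref{thm:main} does not follow from the disjointness of the accepted needles alone. Tile the plane by rectangles of size $2\times t^{-1/2}$. With probability bounded away from zero, a given tile contains a needle that has arrived by time $t$. The arrivals thus contain a disjoint family with density of order $t^{1/2}$, and the theorem says that the sequential rule loses a power of $t$ against this family.
\end{rem}

\begin{rem}
The constant $\gamma$ given by the proof is effective but extremely small. We prove neither that $\log N(t)/\log t$ converges nor that its upper limit is $\sqrt2-1$, so the full conjecture of Tarjus and Viot remains open.
\end{rem}

\subsubsection*{About the main ideas}
The fragmentation picture is hard to use directly. Neighbouring needles are shifted along one another, so their gaps communicate. Needles that protrude from elsewhere may also force newcomers to line up with them. We therefore make no attempt to follow the evolution of the gaps.

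We start with the free needles through one fixed point. Any two of them meet, and this leads to the differential inequality $-\rho'\ge\rho^3/4$. The same computation shows that few accepted needles fit tightly lengthwise.

Next, we consider the accepted needles that cross a strip. They are totally ordered, and we divide them recursively into $M$ groups of equal size. If there are nearly $t^{1/2}$ of them, a telescoping sum shows that most divisions are almost even on both sides of the strip. It also shows that the distance to the nearest obstacle beyond the ends of a group rarely changes much.

When both properties hold, the dividing needles form a regular fan. Consider a needle that would cut across the fan. We show that the needles able to block it have, up to a constant factor, no larger measure than the cutting needles themselves. For the fan to survive, a number of independent Poisson races proportional to $M$ must then all be lost. This has probability $e^{-cM}$ per scale, while the description of a fan costs only a power of $M$.

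\subsection{Related work on sequential adsorption and fragmentation}

The physical literature is surveyed by Evans \cite{Ev} and by Talbot et al.\ \cite{TTVV}. For objects of positive volume, rigorous limit theorems in large domains were obtained by Penrose \cite{Pe} and by Penrose and Yukich \cite{PY}. The construction by chains of arrivals given above is standard in that setting. The simplified model of Tarjus and Viot is a nonconservative self-similar fragmentation, a class studied by Bertoin and Gnedin \cite{BG}. Curien and Le~Gall \cite{CL} analysed the same acceptance rule for chords joining two uniform points of a circle. There each chord separates the disk into independent parts, chords can be arbitrarily short, and about $\sqrt{\pi n}$ of the first $n$ chords are kept.

The use of a telescoping sum to find scales at which a monotone object is almost linear is a familiar device. It is known as coarse or quantitative differentiation \cite{EFW,Ch}, and is related to local entropy averages \cite{HS}. Our proofs use no external results other than standard properties of Poisson processes.

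\subsubsection*{Plan of the paper}
Section~\ref{sec:point} contains the estimates at a fixed point and the proof of Theorem~\ref{thm:sqrt}. In Section~\ref{sec:scales} we prove Theorem~\ref{thm:main}, assuming a deterministic lemma about regular fans. That lemma is proved in Section~\ref{sec:geom}.

\section{The free needles through a fixed point}\label{sec:point}

Let $\delta>0$. A needle is \emph{$\delta$-tight} at time $s$ if it is free, but the segment obtained by prolonging it by $\delta$ at both ends is not. Let $\rho_\delta(s)$ be the probability that a given needle is $\delta$-tight at time $s$.

\begin{lem}\label{lem:ode}
The function $\rho$ is locally absolutely continuous and, for almost every $s$,
\[
-\rho'(s)\ge\frac{\rho(s)^3}{4}\qquad\text{and}\qquad-\rho'(s)\ge\frac{\rho_\delta(s)^3}{8\delta}.
\]
\end{lem}

\begin{proof}
A needle $m_0$ stops being free when a free needle that meets it arrives. By the Mecke formula, $1-\rho(t)=\int_0^t\Gamma(s)\,ds$, where
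\[
\Gamma(s)=\int \mathbf 1_{\{m\cap m_0\ne\emptyset\}}\,\PP(m_0\text{ and }m\text{ are free at time }s)\,\lambda(dm).
\]
Let $e_\theta=(\cos\theta,\sin\theta)$. Let $f(\theta)$ be the Lebesgue measure of the set of $x\in[-1/2,1/2]$ such that the needle with centre $xe_\theta$ and direction $\theta$ is free at time $s$. Then $\E\int_0^\pi f=\pi\rho(s)$.

Suppose that $m_0$ and $m$ meet and have directions $\theta\ne\theta'$. The difference of their centres is then $x'e_{\theta'}-xe_\theta$ with $x,x'\in[-1/2,1/2]$, and this parametrization has Jacobian $|\sin(\theta-\theta')|$. Translating the intersection point to the origin and averaging over $\theta$, we obtain
\begin{equation}\label{eq:Gamma}
\Gamma(s)=\frac1{\pi^2}\,\E\int_0^\pi\!\!\int_0^\pi f(\theta)f(\theta')\,|\sin(\theta-\theta')|\,d\theta\,d\theta'.
\end{equation}

Let $g$ be a function on $\mathbb R/\pi\mathbb Z$ with $0\le g\le\kappa$ and total mass $\mu$. At least half of its mass lies at distance $\mu/(4\kappa)$ or more from any given $\theta$. Since $\sin x\ge 2x/\pi$ on $[0,\pi/2]$,
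\begin{equation}\label{eq:cubic}
\iint g(\theta)g(\theta')\,|\sin(\theta-\theta')|\,d\theta\,d\theta'\ge\frac{\mu^3}{4\pi\kappa}.
\end{equation}
Taking $g=f$ and $\kappa=1$, and using \eqref{eq:Gamma} and Jensen's inequality, gives $\Gamma\ge\rho^3/4$.

Now define $g$ in the same way as $f$, but counting only $\delta$-tight needles. A free needle through the origin with direction $\theta$ lies in the maximal free interval through the origin in that direction. It is $\delta$-tight only if one of its ends is within $\delta$ of the corresponding end of this interval. Hence $g\le\min(f,2\delta)$. Since $\E\int_0^\pi g=\pi\rho_\delta(s)$, inequality \eqref{eq:cubic} with $\kappa=2\delta$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
We have $\rho(0)=1$ and $\rho>0$. By Lemma~\ref{lem:ode}, $(\rho^{-2})'\ge1/2$ almost everywhere. This gives the bound on $\rho$, and the bound on $N$ follows by integration.
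\end{proof}

In particular $\rho(t/2)\le2t^{-1/2}$. H\"older's inequality and the second bound of Lemma~\ref{lem:ode} then yield
\begin{equation}\label{eq:tight}
\int_{t/2}^t\rho_\delta(s)\,ds\le t^{2/3}\bigl(8\delta\rho(t/2)\bigr)^{1/3}\le3\,\delta^{1/3}t^{1/2}.
\end{equation}

\section{Below the square root}\label{sec:scales}

\subsection{Notation and setting}

The argument involves a large integer $M$, which will be chosen as an absolute constant. We set
\begin{equation}\label{eq:constants}
\eta=10^{-5}M^{-3},\qquad\varepsilon=\frac{\eta}{102\log M},\qquad\delta=t^{-\varepsilon}.
\end{equation}
The time $t$ is always assumed to be large enough in terms of $M$.

For the rest of the paper we dilate the plane by the factor $1+\delta^2$. Needles now have length $1+\delta^2$, and we still write $\lambda$ for their intensity measure. The word ``$\delta$-tight'' keeps the meaning it had before the dilation.

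For a nonvertical needle $m$, let $m(x)$ be the affine function whose graph contains $m$, and let $c(m)$ be the abscissa of its left end. We say that $m$ \emph{covers} an interval if its projection on the horizontal axis contains that interval. A nonvertical line $\ell$ is identified with the point $(\ell(0),\ell(1))$, so that we can speak of a \emph{rectangle of lines}.

In the coordinates $(c(m),m(0),m(1))$, the density of $\lambda$ at a needle of slope $\sigma$ is
\[
\frac1{\pi(1+\delta^2)^2(1+\sigma^2)}.
\]
It is at most $1$, and at least $1/10$ when $|\sigma|\le1$. The same holds in the coordinates $(c,m(c),m(c+1))$, where $c=c(m)$.

Let $E$ be the set of needles that cover $[0,1]$ and satisfy $m(0)\in[0,\delta]$. Their slopes are at most $2\delta$ in absolute value. A needle with slope in $[-\delta,\delta]$ has a projection of length at least $1+\delta^2/3$. Hence
\[
\delta^4/15\le\lambda(E)\le1 .
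\]
Let $\cC$ be the set of needles of $E$ that are accepted during $(t/2,t]$ and are not $\delta$-tight just before their arrival.

\begin{prop}\label{prop:chain}
If $M$ is large enough, then $\PP(|\cC|>t^{1/2-5\varepsilon})\le t^{-2}$ for all large $t$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variable $|\cC|$ is dominated by a Poisson variable with mean $t$. Proposition~\ref{prop:chain} and the Cauchy--Schwarz inequality thus give $\E|\cC|\le t^{1/2-5\varepsilon}+2$. On the other hand, by the Mecke formula,
\[
\E|\cC|=\lambda(E)\int_{t/2}^t\bigl(\rho(s)-\rho_\delta(s)\bigr)\,ds .
\]
Together with \eqref{eq:tight}, this shows that
\[
N(t)-N(t/2)\le15\,t^{4\varepsilon}\bigl(t^{1/2-5\varepsilon}+2\bigr)+3\,t^{1/2-\varepsilon/3}=O\bigl(t^{1/2-\varepsilon/3}\bigr).
\]
Summing over $t,t/2,t/4,\dots$ proves the theorem with $\gamma=\varepsilon/3$.
\end{proof}

\subsection{A branch of regular rectangles}

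We turn to the proof of Proposition~\ref{prop:chain}. Put
\[
n=\lfloor t^{3\varepsilon}/2\rfloor,\qquad J=\Bigl\lfloor\frac{(1/2-8\varepsilon)\log t}{\log M}\Bigr\rfloor\ge\frac{\log t}{3\log M}.
\]
The lines of the arrivals in $E$ up to time $t$ form a Poisson process with intensity at most $t$. Let $\mathcal B$ be the event that two of them are opposite corners of a rectangle of area at most $t^{2\varepsilon-1}$ that contains at least $n-1$ others. By the Mecke formula,
\begin{equation}\label{eq:crowded}
\PP(\mathcal B)\le t^2\,\frac{t^{2\varepsilon(n-1)}}{(n-1)!}\le t^{-3}.
\end{equation}

From now on, consider a configuration outside $\mathcal B$ with $|\cC|>t^{1/2-5\varepsilon}$. The needles of $\cC$ are disjoint and cover $[0,1]$, so they can be listed in such a way that both coordinates of their lines increase. Keeping every $n$th one, we obtain a list of $M^J+1$ needles.

Divide this list into $M$ consecutive parts of equal length, with adjacent parts sharing one needle, and repeat the division $J$ times in all. To each part we associate the rectangle of lines whose opposite corners are its first and last needles. This gives an $M$-ary tree of nested rectangles of depth $J$.

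For a rectangle $R$ of the tree, let $A(R)$ and $B(R)$ be the lengths of its sides in the coordinates $\ell(0)$ and $\ell(1)$. Each of these is the sum of the corresponding lengths for the $M$ children of $R$. Since $\mathcal B$ does not occur,
\begin{equation}\label{eq:sides}
A(R)B(R)\ge t^{2\varepsilon-1},\qquad 1/t\le A(R),B(R)\le5\delta .
\end{equation}

We also need to measure the room beyond the ends of the needles. The \emph{right reach} $r_+(R)$ is the smallest $x\in[0,1/10]$ such that some needle of $\cA_{t/2}$ meets every line of $R$ at a point with abscissa in $[1,1+x]$. If there is no such $x$, we put $r_+(R)=1/10$. The \emph{left reach} $r_-(R)$ is defined in the same way, using the interval $[-x,0]$.

Reaches can only decrease from a rectangle to its children. Moreover, each rectangle contains the line of a needle of $\cC$, and such a line meets no needle of $\cA_{t/2}$ over $[-\delta/2,1+\delta/2]$. Therefore
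\begin{equation}\label{eq:reach}
\delta/2\le r_\pm(R)\le1/10 .
\end{equation}

A rectangle $R$ of depth less than $J$ is called \emph{regular} if each of its children $R'$ satisfies
\[
\Bigl|\frac{MA(R')}{A(R)}-1\Bigr|\le\frac1{100M},\qquad
\Bigl|\frac{MB(R')}{B(R)}-1\Bigr|\le\frac1{100M},\qquad
r_\pm(R')\ge\frac{r_\pm(R)}2 .
\]

\begin{lem}\label{lem:branch}
Some branch from the root to a leaf contains at least $J/2$ regular rectangles.
\end{lem}

\begin{proof}
Define
\[
D(R)=\frac1M\sum_{R'}\Bigl(\log\frac{A(R)}{MA(R')}+\log\frac{B(R)}{MB(R')}+\log\frac{r_+(R)}{r_+(R')}+\log\frac{r_-(R)}{r_-(R')}\Bigr),
\]
where the sum is over the children of $R$. The numbers $x=MA(R')/A(R)$ have mean one. So we may replace each term $-\log x$ by $x-1-\log x$ without changing the sum, and likewise for $B$. All the terms are then nonnegative. It follows that $D(R)\ge0$, and that $D(R)\ge\eta$ if $R$ is not regular.

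Along a uniformly random branch, the expected sum of the $D(R)$ telescopes. By \eqref{eq:sides} and \eqref{eq:reach}, it is at most
\[
(1-2\varepsilon)\log t-2J\log M+2\log(1/\delta)\le16\varepsilon\log t+2\log M\le17\varepsilon\log t .
\]
Hence some branch has at most $17\varepsilon\eta^{-1}\log t$ rectangles of depth less than $J$ that are not regular. By \eqref{eq:constants}, this number is at most $J/2$.
\end{proof}

\subsection{Templates and races}

To prepare for a union bound, we describe a regular rectangle $R$ by discrete data. Let $\ell_0,\dots,\ell_M$ be the needles of $\cC$ that delimit its children. Write $[x]_2$ for the largest integer power of two that does not exceed $x$. We round as follows:
\begin{itemize}
\item $u$ and $a$ are $\ell_0(0)$ and $A(R)/M$, rounded down to multiples of $[A(R)]_2/(100M^2)$;
\item $v$ and $b$ are $\ell_0(1)$ and $B(R)/M$, rounded down to multiples of $[B(R)]_2/(100M^2)$;
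\item $d_+=[r_+(R)]_2$ and $d_-=[r_-(R)]_2$.
\end{itemize}
We call $(u,v,a,b,d_+,d_-)$ the \emph{template} of $R$. It determines the functions
\[
w(x)=a(1-x)+bx,\qquad \bw(x)=a|1-x|+b|x|,\qquad g_i(x)=u(1-x)+vx+i\,w(x).
\]
The lines $g_i$ form an evenly spaced fan. By regularity, $|\ell_i(0)-g_i(0)|\le3A(R)/(100M)\le a/20$, and similarly $|\ell_i(1)-g_i(1)|\le b/20$. Thus
\begin{equation}\label{eq:fan}
|\ell_i(x)-g_i(x)|\le\bw(x)/20\qquad(0\le i\le M,\ x\in\mathbb R).
\end{equation}

The next lemma is the geometric core of the proof. Set $K=10^9$ and $p=10^{-6}K^{-3}$.

\begin{lem}\label{lem:race}
Let $M$ be large enough, and let $R$ be a regular rectangle. For each integer $i\in[M/4,3M/4]$ there are sets of needles $T_i\subset S_i$, depending on $R$ only through its template, with the following properties.
\begin{enumerate}
\item[(i)] We have $\lambda(T_i)\ge p\,\lambda(S_i)$ and $\lambda(T_i)\ge p\,\delta ab$.
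\item[(ii)] Every $m\in S_i$ satisfies $|m(1/2)-g_i(1/2)|\le4K\,w(1/2)$.
\item[(iii)] Say that the race $(T_i,S_i)$ is \emph{won} if the first arrival in $S_i$ belongs to $T_i$ and occurs before time $t/2$. If the races with indices $i$ and $j$ are both won, then $|i-j|\le14K$.
\end{enumerate}
\end{lem}

We defer its proof to Section~\ref{sec:geom} and first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Consider a configuration as above, and a branch given by Lemma~\ref{lem:branch}. Let $I$ be the set of multiples of $20K$ in $[M/4,3M/4]$. For $M$ large, $|I|-2\ge M/(50K)$.

For a rectangle $R$, let $Y(R)$ be the interval of values $\ell(1/2)$, $\ell\in R$. Let $R$ be a regular rectangle of the branch, and let $R'$ be its child on the branch. By \eqref{eq:fan}, the intervals
\[
\bigl[g_i(1/2)-4Kw(1/2),\ g_i(1/2)+4Kw(1/2)\bigr],\qquad i\in I,
\]
are disjoint and contained in $Y(R)$, and at most one of them meets $Y(R')$. By (iii), at most one race with index in $I$ is won. We can therefore delete two indices from $I$ so that no remaining race is won and no remaining interval meets $Y(R')$.

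Do this for every regular rectangle of the branch, and call the resulting list of pairs $(T_i,S_i)$ a \emph{certificate}. It contains at least $MJ/(100K)$ pairs. Its sets $S_i$ are pairwise disjoint, by (ii) and because the intervals $Y(R)$ are nested along the branch. So the event $\{|\cC|>t^{1/2-5\varepsilon}\}\setminus\mathcal B$ implies that, for some certificate, no race is won.

We now count the certificates that can arise from any configuration. We first choose the following data:
\begin{itemize}
\item the depths of the regular rectangles, in at most $2^J$ ways;
\item the values of $[A]_2$, $[B]_2$, $[r_+]_2$ and $[r_-]_2$ at depths $0,\dots,J-1$; each of these is a nonincreasing sequence of powers of two in $[1/(2t),1]$, so it can be chosen in at most $4t\,2^J$ ways;
\item a corner of the leaf of the branch, with coordinates rounded to multiples of $1/t$, in at most $9t^2$ ways.
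\end{itemize}
Given these data, the value $\ell_0(0)$ for a rectangle $R$ of the branch is known up to an error of $A(R)+1/t\le4[A(R)]_2$, and likewise for $\ell_0(1)$. Hence each of $u,v,a,b$ has at most $10^3M^2$ possible values. There are at most $M^2$ choices for the deleted indices. Since $M^J\le t^{1/2}$, the number of certificates is at most
\[
9\cdot4^4\,t^6\,\bigl(32\cdot10^{12}M^{10}\bigr)^J\le t^{12}
\]
when $M$ and $t$ are large.

Fix one of these certificates. Its races are independent, since the sets $S_i$ are disjoint. By (i) and \eqref{eq:sides}, we have $t\lambda(S_i)\ge p\,t^{\varepsilon}/(4M^2)$. So each race is won with probability
\[
\frac{\lambda(T_i)}{\lambda(S_i)}\bigl(1-e^{-t\lambda(S_i)/2}\bigr)\ge\frac p2 .
\]
The probability that no race is won is therefore at most
\[
\exp\Bigl(-\frac{pMJ}{200K}\Bigr)\le\exp\Bigl(-\frac{pM\log t}{600K\log M}\Bigr)\le t^{-15},
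\]
provided $M$ is large enough. This choice is possible because $p$ and $K$ do not depend on $M$. With \eqref{eq:crowded}, the union bound gives $\PP(|\cC|>t^{1/2-5\varepsilon})\le2t^{-3}\le t^{-2}$.
\end{proof}

\section{The geometry of a regular rectangle: proof of Lemma~\ref{lem:race}}\label{sec:geom}

Fix a regular rectangle $R$ and an integer $i\in[M/4,3M/4]$, and write $r_\pm=r_\pm(R)$. We assume that $a\le b$. If $a>b$, we use the mirror image of the construction under $x\mapsto1-x$, which preserves $\lambda$.

The ratio $a/b$ may be very small. In that case the lines of the fan meet just to the left of the strip, and we must keep away from their common point. We therefore define
\[
\beta=\frac ab,\qquad q=\min\Bigl(d_-,\frac\beta{10}\Bigr),\qquad h=\max(d_+,q),\qquad X=\Bigl[-\frac q4,\ 1+\frac{d_+}4\Bigr].
\]
By \eqref{eq:sides} and \eqref{eq:reach}, we have $b\le5\delta/M$ and $\delta/4\le h\le1/10$. The function $w$ is nondecreasing, with slope at most $b$. Since $X\subset[-\beta/40,1+1/40]$, a direct computation gives
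\begin{equation}\label{eq:w}
0.975\,a\le w\le1.025\,b\qquad\text{and}\qquad w\le\bw\le1.1\,w\qquad\text{on }X .
\end{equation}
By \eqref{eq:fan}, the slope of $g_i$ is at most $2\delta+b/10$ in absolute value. We shall also use that a needle with slope in $[-3\delta,3\delta]$ has a projection whose length lies between $1-5\delta^2$ and $1+\delta^2$.

\subsection{The sets $T_i$ and $S_i$}

Let $H=[h/16,h/8]$ if $h=d_+$, and let $H=[-h/8,-h/16]$ otherwise. In the second case $h=q\le\beta/10$. Define $T_i$ as the set of needles $\tau$ such that $c=c(\tau)\in H$ and
\[
\frac{(\tau-g_i)(c)}{w(c)}\in\Bigl[\frac14,\frac12\Bigr],\qquad
\frac{(\tau-g_i)(c+1)}{w(c+1)}\in\Bigl[-\frac12,-\frac14\Bigr].
\]
Define $S_i$ as the set of nonvertical needles $m$ such that
\[
|c(m)|\le Kh,\qquad|(m-g_i)(0)|\le K(a+hb),\qquad|(m-g_i)(1)|\le Kb .
\]
For $\tau\in T_i$, the slope of $\tau-g_i$ is at most $1.1\,b$ in absolute value. It follows that $T_i\subset S_i$, and that $\tau$ has slope in $[-3\delta,3\delta]$.

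For $c\in H$ we have $w(c)\ge(a+hb)/16$ and $w(c+1)\ge0.98\,b$. The bounds on the density of $\lambda$ then give
\[
\lambda(T_i)\ge10^{-5}\,h(a+hb)b,\qquad\lambda(S_i)\le8K^3\,h(a+hb)b .
\]
This proves (i). For $m\in S_i$ we have $|(m-g_i)(1/2)|\le2Kb\le4Kw(1/2)$, which is (ii).

\begin{lem}\label{lem:test}
Let $\tau\in T_i$. The projection of $\tau$ lies in $X$, at distance at least $h/20$ from both ends of $X$, and $|\tau-g_i|\le3w/4$ on this projection. Moreover, $\tau$ meets the needle $\ell_i$.
\end{lem}

\begin{proof}
The projection of $\tau$ is $[c,c+1+O(\delta^2)]$, and $\delta^2=o(h)$. This gives the first assertion. By linearity, $|\tau-g_i|\le w/2$ on $[c,c+1]$, and the second assertion follows.

If $c>0$, then $(\tau-g_i)(c)\ge w(c)/4$. If $c<0$, then $|c|\le\beta/80$, and so
\[
(\tau-g_i)(0)\ge(1-|c|)\frac{w(c)}4-|c|\frac b2>\frac a{20}.
\]
In both cases, \eqref{eq:fan} shows that $\tau$ is above $\ell_i$ at the abscissa $\max(c,0)$. On the other hand, $|c|\le1/80$ gives
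\[
(\tau-g_i)(0.9)\le0.12\cdot\frac b2-0.88\cdot\frac{0.98\,b}4<-\frac b{20}.
\]
So $\tau$ is below $\ell_i$ at the abscissa $0.9$. Both needles cover the interval between these two abscissas, so they meet.
\end{proof}

\subsection{Accepted needles are confined to the fan}

Call a needle of $\cA_{t/2}$ a \emph{blocker} if it meets some needle of $T_i$. We first use the lower bounds on the reaches of the children of $R$.

\begin{lem}\label{lem:confine}
Let $m$ be a blocker that meets a needle of $T_i$ at the abscissa $x_0$. Then $m$ is not vertical, and $\varphi=m-g_i$ satisfies
\begin{equation}\label{eq:confine}
|\varphi(x)|\le4w(x)\qquad\text{for all $x\in X$ covered by $m$},
\end{equation}
as well as
\begin{equation}\label{eq:slope}
|\varphi'|\le\frac{160\,(w(x_0)+hb)}h\le\frac{200\,b}h .
\end{equation}
The projection of $m$ has length at least $0.9$.
\end{lem}

\begin{proof}
Suppose that $m$ has a point $(x,y)$ with $x\in X$ and $y>g_i(x)+4w(x)$. By \eqref{eq:fan} and \eqref{eq:w}, every line of the child delimited by $\ell_k$ and $\ell_{k+1}$ is within $0.55\,\bw\le0.61\,w$ of $g_{k+1/2}$ over $X$. For $k=i+1$ and $k=i+2$, all these lines thus lie strictly between $g_i+3w/4$ and $g_i+4w$ over $X$. By Lemma~\ref{lem:test}, the part of $m$ going from the meeting point to $(x,y)$ crosses all of them, from below to above.

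In particular, $m$ crosses the lines of $\ell_{i+1}$, $\ell_{i+2}$ and $\ell_{i+3}$. These three lines are ordered over $X$, so it crosses them in this order. None of the three crossings is over $[0,1]$, because accepted needles are disjoint. So two consecutive lines, those of $\ell_k$ and $\ell_{k+1}$, are crossed on the same side of the strip, say on the right.

Every line $\ell$ of the child between them is then crossed on the right as well. This is clear if $m$ is vertical. Otherwise the functions $m-\ell$ are all strictly monotone in the same direction. Whether the zero of $m-\ell$ exceeds $1$ is thus decided by the sign of $m(1)-\ell(1)$, and $\ell(1)$ lies between $\ell_k(1)$ and $\ell_{k+1}(1)$.

The right reach of this child is therefore at most $d_+/4<r_+/2$, which contradicts regularity. Crossings on the left give a left reach of at most $q/4<r_-/2$ in the same way. Points below $g_i-4w$ are excluded symmetrically. Hence the part of $m$ over $X$ lies in the region $|y-g_i(x)|\le4w(x)$.

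The interval $[x_0-h/20,x_0+h/20]$ is contained in $X$, and the part of the region over it has diameter less than $1/2$. One of the two pieces into which the meeting point divides $m$ has length at least $1/2$. So $m$ covers an interval of length $h/20$ with endpoint $x_0$. In particular $m$ is not vertical, and \eqref{eq:confine} holds.

On this interval $w\le w(x_0)+hb$, and \eqref{eq:slope} follows from \eqref{eq:confine}. Finally, $200\,b/h\le4000/M$. So the slope of $m$ is at most $1/10$ in absolute value, which gives the last assertion.
\end{proof}

\subsection{Locating the blockers}

We now use the reaches of $R$ itself to control the ends of a blocker.

\begin{lem}\label{lem:blocker}
If $m$ is a blocker and $m\notin S_i$, then $q=\beta/10$, $\beta\le1/100$, the needle $m$ covers $[-4\beta,-\beta/80]$, and $|m-g_i|\le K\bw$ on $\mathbb R$.
\end{lem}

\begin{proof}
Let $m$ meet $\tau\in T_i$ at the abscissa $x_0$. Let $[c,c']$ be the projection of $m$, and let $\varphi=m-g_i$. If $h\ge10^{-3}$, then $|c|\le2\le Kh$, and Lemma~\ref{lem:confine} gives $|\varphi(0)|,|\varphi(1)|\le3\cdot10^5\,b\le Khb$. This would mean that $m\in S_i$. Therefore $h<10^{-3}$.

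Consider the two curves $g_i\pm(M/5)\bw$, which we call the \emph{rails}. Over $[1,\infty)$, and also over $(-\infty,0]$, each rail coincides with a line whose coordinates differ from those of $g_i$ by $\pm Ma/5$ and $\pm Mb/5$. Since $i\in[M/4,3M/4]$, all these lines belong to $R$.

\medskip
\emph{The right end.} We claim that $c'<1+2h$. We have $r_+<2d_+\le2h<1/10$, so some needle $e\in\cA_{t/2}$ meets both rails over $[1,1+r_+]$. Since $\bw\ge b$ there, either $e$ is vertical or
\[
|(e-g_i)'|\ge\frac{2Mb}{5r_+}\ge\frac{Mb}{5h}.
\]
By Lemma~\ref{lem:confine}, $e$ is not a blocker. In particular $e\ne m$, so $e$ meets neither $m$ nor $\tau$.

Suppose that $c'\ge1+r_+$, and let $x_1=\max(1,x_0)$. Follow $\tau$ over $[1,x_1]$ if $x_0>1$, and then follow $m$ over $[x_1,1+r_+]$. This path is the graph of a continuous function on $[1,1+r_+]$. By \eqref{eq:confine} at $x_1$ and by \eqref{eq:slope}, it stays within $405\,b$ of $g_i$, hence strictly between the rails. So it meets $e$, which is a contradiction. This proves the claim. Since $c'-c\ge0.9$, we also get $c\le0.11$.

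\medskip
\emph{The left end.} We claim that $c<-50h$. Otherwise $m$ covers $[0.11,0.85]$, and \eqref{eq:confine} gives $|\varphi'|\le11\,b$. The slope of $m$ is then in $[-3\delta,3\delta]$, so that $c\le c'-1+5\delta^2\le3h$. Applying \eqref{eq:confine} at $\max(c,0)$ and at $0.85$, we find
\[
|\varphi(0)|\le45\,(a+hb),\qquad|\varphi(1)|\le6\,b .
\]
Thus $m\in S_i$, contrary to the assumption.

Hence $m$ covers $[-50h,x_0]$. Let $x_2=-q/4$ be the left end of $X$. By Lemma~\ref{lem:test}, $m$ covers $[x_2,x_2+h/20]$, and $w\le a+hb$ on this interval. From \eqref{eq:confine} we deduce
\begin{equation}\label{eq:left}
|\varphi(x_2)|\le4a,\qquad|\varphi'|\le160\,(a/h+b).
\end{equation}

\medskip
\emph{The left reach.} We claim that $d_->\beta/10$. Otherwise $q=d_-$ and $r_-<2d_-\le\min(2h,\beta/5)$. In particular $r_-<1/10$, so some needle $e\in\cA_{t/2}$ meets both rails over $[-r_-,0]$. This interval contains $x_2$, and \eqref{eq:left} gives $|\varphi|\le356\,a$ on it. Since $\bw\ge a$ there, the line of $m$ stays strictly between the rails over $[-r_-,0]$. So $e\ne m$, and $e$ does not meet $m$.

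Follow $m$ over $[-r_-,\min(x_0,0)]$, and then follow $\tau$ over $[x_0,0]$ if $x_0<0$. As before, this path must meet $e$. Hence $x_0<0$, and $e$ meets $\tau$ at a nonpositive abscissa, where $w\le a$. Since $\tau$ covers a negative abscissa, we have $h=q$ and thus $hb\le a/10$. Applying Lemma~\ref{lem:confine} to the blocker $e$, we see that $e$ is not vertical and that $|(e-g_i)'|\le176\,a/h$. But $e$ joins the two rails over $[-r_-,0]$, so
\[
|(e-g_i)'|\ge\frac{2Ma}{5r_-}\ge\frac{Ma}{5h}.
\]
For $M$ large this is a contradiction, and the claim follows.

\medskip
\emph{Conclusion.} We now have $q=\beta/10\le h$. Hence $\beta\le1/100$ and $a/h\le10\,b$. Then \eqref{eq:left} gives $|\varphi'|\le1760\,b$, $|\varphi(0)|\le48\,a$ and $|\varphi(1)|\le1808\,b$. So $|\varphi|\le K\bw$ on $\mathbb R$. Finally, $4\beta\le40h$ and $x_0\ge c(\tau)\ge-\beta/80$. Since $m$ covers $[-50h,x_0]$, it covers $[-4\beta,-\beta/80]$.
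\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:race}(iii)]
Suppose that the race with index $i$ is won, and let $\tau\in T_i$ be the first arrival in $S_i$. By Lemma~\ref{lem:test}, $\tau$ meets $\ell_i$, which is accepted after time $t/2$. So $\tau$ is rejected, and it meets a needle $m_i$ accepted earlier. This needle is a blocker, and it is not in $S_i$ because $\tau$ is the first arrival there. Lemma~\ref{lem:blocker} thus applies to $m_i$.

Suppose that a race with index $j>i+14K$ is also won, and define $m_j$ in the same way. Both $m_i$ and $m_j$ cover $[-4\beta,-\beta/80]$, and
\[
\bigl|m_j-m_i-(j-i)\,w\bigr|\le2K\bw .
\]
The point $-\beta/80$ lies in $X$, so \eqref{eq:w} shows that $m_j-m_i$ is positive there. At the point $-4\beta$ we have $w=a(4\beta-3)\le-2a$ and $\bw=a(5+4\beta)\le6a$, so $m_j-m_i$ is negative there. Hence $m_i$ and $m_j$ are distinct accepted needles that cross, which is impossible.
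\end{proof}

This completes the proof of Lemma~\ref{lem:race}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
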